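\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On the existence of two-frequency solitary waves for the three-component quadratic Schr\"odinger system: a proof without concentration compactness}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5pt}

\noindent{\footnotesize{\bf Abstract.}}
We study solitary waves with two independent frequencies for a system of three Schr\"odinger equations with quadratic interaction. Hirayama and Ikeda proved that ground states exist, also in certain zero mass cases, and that they are exactly the minimizers of the action on the Nehari manifold. We give a short proof of their full theorem which treats all cases at once. The restrictions on the dimension amount to the square integrability of one explicit function. Testing against this function shows that a maximizing sequence with nonnegative Fourier transforms cannot converge weakly to zero. An elementary Hilbert space inequality then identifies the limit as a ground state.

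\section{Introduction}

This paper is concerned with the three-wave system
\begin{equation}\label{nls}
i\partial_tu_j+\frac{1}{\sigma_j}\Delta u_j=F_j(U),\quad t\in\R,\ x\in\R^d,\ j=1,2,3,
\end{equation}
where $\sigma_1,\sigma_2,\sigma_3>0$, the unknown $U=(u_1,u_2,u_3)$ takes values in $\mathbb{C}^3$, and
\[
F_1(U)=-\overline{u_2}u_3,\quad F_2(U)=-\overline{u_1}u_3,\quad F_3(U)=-u_1u_2.
\]
It is a model for Raman amplification in a plasma (see \cite{CCO09}). Let $\omega_1,\omega_2\in\R$, $\omega_3:=\omega_1+\omega_2$, and $c\in\R^d$. The functions $u_j(t,x)=e^{i\omega_jt}\varphi_j(x-ct)$ solve \eqref{nls} when the profile $\Phi=(\varphi_1,\varphi_2,\varphi_3)$ solves
\begin{equation}\label{ell}
-\frac{1}{\sigma_j}\Delta\varphi_j+\omega_j\varphi_j+i(c\cdot\nabla)\varphi_j=-F_j(\Phi),\quad j=1,2,3.
\end{equation}
The operator on the left has the symbol
\[
m_j(\xi):=\frac{|\xi-a_j|^2}{\sigma_j}+\gamma_j,\quad\text{where}\quad
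a_j:=\frac{\sigma_j}{2}c,\quad \gamma_j:=\omega_j-\frac{\sigma_j}{4}|c|^2.
\]
One speaks of a zero mass case when some $\gamma_j$ vanishes.

\subsection{Previous works}

Standing waves for a class of quadratic systems containing \eqref{nls} were constructed by Noguera and Pastor \cite{NP21}. Unless $\sigma_1+\sigma_2=\sigma_3$, there is no Galilean transformation that turns them into traveling waves. Fukaya, Hayashi, and Inui \cite{FHI24} found traveling waves for the two-component reduction, including zero mass cases. Li \cite{Li25} did the same for \eqref{nls} with $\omega_1=\omega_2$. Hirayama and Ikeda \cite[Theorem~1.4]{HI26} then allowed independent frequencies. Their existence theorem is the one we reprove.

The proofs in \cite{FHI24,Li25,HI26} follow a common scheme. A minimizing sequence on the Nehari manifold is translated, by Lieb's compactness theorem \cite{Lieb83}, so that it has a nonzero weak limit. The functionals are split in the manner of Brezis and Lieb \cite{BL83}, with exponents depending on the number of zero mass components. The sign of the Nehari functional is examined on the limit and on the remainder. Finally, a Lagrange multiplier argument shows that minimizers solve the equation. The proof below needs none of these four steps.

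Several of our tools have earlier sources. Replacing $\widehat\varphi$ by $|\widehat\varphi|$, and the notation $\varphi^\bullet$ for the result, are taken from Bugiera, Lenzmann, and Sok \cite{BLS19}, who use this operation to study the symmetry of ground states. A related rearrangement in Fourier space appears in \cite{BoL17,LS18}; in \cite{BoL17} the radial symmetry it produces also yields an existence proof. Solitary waves with positive Fourier transforms are obtained for another system in \cite{Bh15}. The fact that a nonnegative weakly null sequence tends to zero locally in $L^1$ is used for a Fourier restriction problem in \cite{OS12}. Estimating a convolution by the Cauchy--Schwarz inequality with one frequency frozen is standard (see \cite{Tao01}). For linear operators, the link between norm attainment and maximizing sequences that are not weakly null is studied in \cite{PT09}. Passing to the weak limit in a Palais--Smale sequence is classical (see \cite{Wi96}). Our contribution is the estimate \eqref{key} and its combination with \eqref{grad}.

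\subsection{Main results}

Let $\Omega_c$ be the set of $(\omega_1,\omega_2)$ for which $\gamma_1,\gamma_2,\gamma_3>0$. The cases considered in \cite{HI26} are the following.
\begin{itemize}
\item[(A)] $1\le d\le5$ and $(\omega_1,\omega_2)\in\Omega_c$.
\item[(B)] $3\le d\le5$, $(\omega_1,\omega_2)\in\partial\Omega_c$, and no two of the $\gamma_j$ vanish.
\item[(C)] $d=5$, $c\ne0$, $(\omega_1,\omega_2)\in\partial\Omega_c$, and exactly two of the $\gamma_j$ vanish.
\end{itemize}
The number $z$ of vanishing $\gamma_j$ equals $0$, $1$, and $2$, respectively. In each case, therefore,
\begin{equation}\label{hyp}
\gamma_1,\gamma_2,\gamma_3\ge0\quad\text{and}\quad 2z<d<6.
\end{equation}
We assume \eqref{hyp} from now on, and suppress the dependence on $\omega_1,\omega_2,c$.

Put $X_j:=e^{ia_j\cdot x}H^1(\R^d)$ if $\gamma_j>0$, and $X_j:=e^{ia_j\cdot x}\dot H^1(\R^d)$ if $\gamma_j=0$. In the second case $d\ge3$, and $\dot H^1$ is the completion of $C_c^\infty$, realized inside $L^{2d/(d-2)}$. With the unitary Fourier transform, the norm of $X_j$ is
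\[
\|\varphi\|_j^2:=\frac{1}{\sigma_j}\|\nabla(e^{-ia_j\cdot x}\varphi)\|_{L^2}^2+\gamma_j\|\varphi\|_{L^2}^2=\int_{\R^d}m_j|\widehat\varphi|^2\,d\xi,
\]
where the term containing $\gamma_j$ is omitted if $\gamma_j=0$. We regard $X:=X_1\times X_2\times X_3$ as a real Hilbert space, with norm $\|\Phi\|^2:=\sum_j\|\varphi_j\|_j^2$ and inner product $\langle\cdot,\cdot\rangle$.

We use three textbook facts about these spaces (see \cite[Chapter~1]{BCD11}). The space $C_c^\infty$ is dense in $X_j$. The map $\varphi\mapsto m_j^{1/2}\widehat\varphi$ is an isometry of $X_j$ onto $L^2$. By Rellich's theorem, weak convergence in $X_j$ implies strong convergence in $L^2_{\rm loc}$.

The interaction term and its norm are
\[
T(\Phi):=\int_{\R^d}\varphi_1\varphi_2\overline{\varphi_3}\,dx,\qquad
M:=\sup\bigl\{|T(\Phi)|\ \big|\ \|\varphi_1\|_1=\|\varphi_2\|_2=\|\varphi_3\|_3=1\bigr\}.
\]
Clearly $M>0$. The integral converges absolutely and $M<\infty$ by the H\"older and Sobolev inequalities: use the exponent $\frac{2d}{d-2}$ for the zero mass components, and $3$, $\frac{4d}{d+2}$, or $\frac52$ for the others according as $z=0$, $1$, or $2$. The action and the Nehari functional are
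\[
S(\Phi):=\frac12\|\Phi\|^2-{\rm Re}\,T(\Phi),\qquad
K(\Phi):=\langle S'(\Phi),\Phi\rangle=\|\Phi\|^2-3\,{\rm Re}\,T(\Phi).
\]
Here $S'(\Phi)\in X$ is the gradient of $S$. Explicitly, $S'(\Phi)=\Phi-B(\Phi)$, where
\begin{equation}\label{B}
\langle B(\Phi),\Theta\rangle={\rm Re}\int_{\R^d}\bigl(\theta_1\varphi_2\overline{\varphi_3}+\varphi_1\theta_2\overline{\varphi_3}+\varphi_1\varphi_2\overline{\theta_3}\bigr)\,dx
\end{equation}
for all $\Theta=(\theta_1,\theta_2,\theta_3)\in X$. Thus $S'(\Phi)=0$ is the weak form of \eqref{ell}.

\begin{defn}
Let
\[
\mathcal{E}:=\{\Phi\in X\setminus\{0\}\mid S'(\Phi)=0\},\qquad
\mathcal{N}:=\{\Phi\in X\setminus\{0\}\mid K(\Phi)=0\}.
\]
The set of minimizers of $S$ on $\mathcal{E}$ is denoted by $\mathcal{G}$, and its elements are called ground states. The set of minimizers of $S$ on $\mathcal{N}$ is denoted by $\mathcal{M}$, and $\mathfrak{m}:=\inf_{\mathcal{N}}S$.
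\end{defn}

\begin{thm}[existence of ground states]\label{main}
Let $\sigma_1,\sigma_2,\sigma_3>0$ and $c\in\R^d$. In each of the cases {\rm (A)}, {\rm (B)}, and {\rm (C)},
\[
\mathcal{G}=\mathcal{M}\ne\emptyset.
\]
Moreover, $\mathfrak{m}=1/(2M^2)$, and there is a ground state whose components have nonnegative Fourier transforms.
\end{thm}

\begin{rem}
The first assertion is \cite[Theorem~1.4]{HI26}. There it is also stated for the unknowns $\psi_j=e^{-ia_j\cdot x}\varphi_j$, as $\widetilde{\mathcal{G}}=\widetilde{\mathcal{M}}\ne\emptyset$. The two forms are equivalent, since $\widetilde{\mathcal{G}}$ and $\widetilde{\mathcal{M}}$ are the images of $\mathcal{G}$ and $\mathcal{M}$ under this change of unknowns.
\end{rem}

\begin{rem}
We work with one well-chosen sequence. We do not obtain the compactness, up to translations, of every minimizing sequence, which is proved in \cite{HI26} and used there for orbital stability. The stability and global well-posedness results of that paper are not discussed here. The case $d=4$, $z=2$ is excluded by \eqref{hyp}, as it is in the existence theorems of \cite{FHI24,Li25,HI26}.
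\end{rem}

Table~\ref{tab} collects the symbols that recur in the proof.

\begin{table}[ht]
\caption{Notation}\label{tab}
\vspace{.2cm}
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\linewidth}{|c|X|}
\hline
$m_j$ & Symbol $|\xi-a_j|^2/\sigma_j+\gamma_j$ of the $j$-th linear operator\\
$z$ & Number of indices $j$ with $\gamma_j=0$\\
$T$, $M$ & Interaction term and its norm on $X_1\times X_2\times X_3$\\
$S$, $K$ & Action and Nehari functional\\
$\mathcal{E}$, $\mathcal{N}$ & Nonzero weak solutions and Nehari manifold\\
$\mathcal{G}$, $\mathcal{M}$ & Minimizers of $S$ on $\mathcal{E}$ and on $\mathcal{N}$\\
\hline
\end{tabularx}
\end{table}

\section{An estimate for the interaction term}

In this section, we bound $T$ in terms of pairings with three fixed functions. Put
\[
w(\xi):=\min\{|\xi|^{-z},|\xi|^{-3}\},\qquad w_j(\xi):=w(\xi-a_j).
\]
The condition $2z<d<6$ says precisely that $w\in L^2(\R^d)$. For $\Phi\in X$, let $\Phi^\bullet\in X$ be the triple whose components have the Fourier transforms $|\widehat{\varphi_j}|$. The corresponding components of $\Phi$ and $\Phi^\bullet$ have equal norms.

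\begin{prop}\label{prop_key}
There is a constant $C>0$ such that, for every $\Phi\in X$,
\begin{equation}\label{key}
|T(\Phi)|\le T(\Phi^\bullet)\le C\sum_{j=1}^3\left(\int_{\R^d}w_j|f_j|\,d\xi\right)\prod_{k\ne j}\|\varphi_k\|_k,
\end{equation}
where $f_j:=m_j^{1/2}\widehat{\varphi_j}$.
\end{prop}

\begin{proof}
Given $\xi_1,\xi_2,\xi_3\in\R^d$, let $r:=\min_j|\xi_j-a_j|$. Each factor $m_j(\xi_j)^{-1/2}$ is at most $\sqrt{\sigma_j}/r$, and $3-z$ of these factors are also bounded by the constants $\gamma_j^{-1/2}$. Hence
\[
\prod_{j=1}^3m_j(\xi_j)^{-1/2}\le C\min\{r^{-3},r^{-z}\}\le C\sum_{j=1}^3w_j(\xi_j).
\]
Taking $\xi_3=\xi_1+\xi_2$, we obtain
\begin{equation}\label{abs}
\begin{split}
\iint\prod_{k=1}^3|\widehat{\varphi_k}(\xi_k)|\,d\xi_1d\xi_2
&\le C\sum_{j=1}^3\iint w_j(\xi_j)\prod_{k=1}^3|f_k(\xi_k)|\,d\xi_1d\xi_2\\
&\le C\sum_{j=1}^3\left(\int w_j|f_j|\,d\xi\right)\prod_{k\ne j}\|f_k\|_{L^2}.
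\end{split}
\end{equation}
In the last step, the $j$-th term is estimated by freezing $\xi_j$ and applying the Cauchy--Schwarz inequality in the remaining variable.

For $\varphi_1,\varphi_2,\varphi_3\in C_c^\infty$, Plancherel's theorem gives
\begin{equation}\label{planch}
T(\Phi)=(2\pi)^{-d/2}\iint\widehat{\varphi_1}(\xi_1)\widehat{\varphi_2}(\xi_2)\overline{\widehat{\varphi_3}(\xi_1+\xi_2)}\,d\xi_1d\xi_2.
\end{equation}
Both sides are continuous on $X$, the right side by \eqref{abs} and $w_j\in L^2$. So \eqref{planch} holds on all of $X$. Applying it to $\Phi$ and $\Phi^\bullet$ and using \eqref{abs}, we get \eqref{key}.
\end{proof}

\section{Existence of ground states}

In this section, we deduce Theorem~\ref{main} from Proposition~\ref{prop_key} and the following inequality. Put $\rho:=\sqrt3/M$.

\begin{prop}\label{prop_grad}
For every $\Phi\in X$,
\begin{equation}\label{grad}
\|S'(\Phi)\|^2\le2K(\Phi)+\|\Phi\|^2\left(\frac{\|\Phi\|^2}{\rho^2}-1\right).
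\end{equation}
\end{prop}

\begin{proof}
Let $s_j:=\|\varphi_j\|_j^2$. By \eqref{B}, the definition of $M$, and the Cauchy--Schwarz inequality in $\R^3$,
\[
\|B(\Phi)\|^2\le M^2(s_2s_3+s_1s_3+s_1s_2)\le\frac{M^2}{3}(s_1+s_2+s_3)^2=\frac{\|\Phi\|^4}{\rho^2}.
\]
Since $B(\Phi)=\Phi-S'(\Phi)$, the left side equals $\|\Phi\|^2-2K(\Phi)+\|S'(\Phi)\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\noindent{\bf Step 1} (Reduction to finding one solution)

Let $\Phi\in\mathcal{N}$. Then $S(\Phi)=\|\Phi\|^2/6$. By \eqref{grad} we have $\|\Phi\|\ge\rho$, and equality forces $S'(\Phi)=0$. Since $\mathcal{E}\subset\mathcal{N}$, it is enough to find $\Phi\in\mathcal{E}$ with $\|\Phi\|\le\rho$. Indeed, the minimum of $S$ on each of $\mathcal{E}$ and $\mathcal{N}$ is then $\rho^2/6=1/(2M^2)$, and
\[
\mathcal{M}=\{\Phi\in\mathcal{N}\mid\|\Phi\|=\rho\}=\{\Phi\in\mathcal{E}\mid\|\Phi\|=\rho\}=\mathcal{G}\ne\emptyset.
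\]

\noindent{\bf Step 2} (Choice of a sequence)

By the definition of $M$, there are $\Phi_n=(\varphi_{1n},\varphi_{2n},\varphi_{3n})$ with $\|\varphi_{jn}\|_j=1/M$ and $|T(\Phi_n)|\to M^{-2}$. By the first inequality in \eqref{key}, we may replace $\Phi_n$ by $\Phi_n^\bullet$. Then
\[
f_{jn}:=m_j^{1/2}\widehat{\varphi_{jn}}\ge0,\qquad T(\Phi_n)\to M^{-2},\qquad\|\Phi_n\|=\rho.
\]
In particular $K(\Phi_n)\to\rho^2-3M^{-2}=0$, so \eqref{grad} gives $S'(\Phi_n)\to0$ in $X$. Along a subsequence, $\Phi_n$ converges weakly to some $\Phi\in X$ with $\|\Phi\|\le\rho$. The functions $f_{jn}$ then converge weakly in $L^2$ to $f_j:=m_j^{1/2}\widehat{\varphi_j}$, and so $f_j\ge0$.

\medskip
\noindent{\bf Step 3} (The limit is a nonzero solution)

Apply \eqref{key} to $\Phi_n$. Since $|f_{jn}|=f_{jn}$ and $w_j\in L^2$, weak convergence yields
\[
1=\lim_{n\to\infty}M^2T(\Phi_n)\le C\lim_{n\to\infty}\sum_{j=1}^3\int w_jf_{jn}\,d\xi=C\sum_{j=1}^3\int w_jf_j\,d\xi.
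\]
Hence $\Phi\ne0$. Next, let $\Theta\in(C_c^\infty)^3$. Since $\varphi_{jn}\to\varphi_j$ in $L^2_{\rm loc}$, formula \eqref{B} shows that $\langle B(\Phi_n),\Theta\rangle\to\langle B(\Phi),\Theta\rangle$. Therefore
\[
\langle S'(\Phi),\Theta\rangle=\lim_{n\to\infty}\langle S'(\Phi_n),\Theta\rangle=0,
\]
and $S'(\Phi)=0$ by density. Thus $\Phi\in\mathcal{E}$, $\|\Phi\|\le\rho$, and $\widehat{\varphi_j}\ge0$ for $j=1,2,3$. By Step~1, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD11}
H. Bahouri, J.-Y. Chemin, and R. Danchin,
{\it Fourier Analysis and Nonlinear Partial Differential Equations},
Grundlehren Math. Wiss. {\bf 343}, Springer, 2011.

\bibitem{Bh15}
S. Bhattarai,
{\it Existence and positivity properties of solitary waves for a multicomponent long wave-short wave interaction system},
arXiv:1508.07598.

\bibitem{BoL17}
T. Boulenger and E. Lenzmann,
{\it Blowup for biharmonic NLS},
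arXiv:1503.01741.

\bibitem{BL83}
H. Brezis and E. H. Lieb,
{\it A relation between pointwise convergence of functions and convergence of functionals},
Proc. Amer. Math. Soc. {\bf 88} (1983), 486--490.

\bibitem{BLS19}
L. Bugiera, E. Lenzmann, and J. Sok,
{\it On symmetry and uniqueness of ground states for linear and nonlinear elliptic PDEs},
arXiv:1908.06774.

\bibitem{CCO09}
M. Colin, T. Colin, and M. Ohta,
{\it Stability of solitary waves for a system of nonlinear Schr\"odinger equations with three wave interaction},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire {\bf 26} (2009), 2211--2226.

\bibitem{FHI24}
N. Fukaya, M. Hayashi, and T. Inui,
{\it Traveling waves for a nonlinear Schr\"odinger system with quadratic interaction},
Math. Ann. {\bf 388} (2024), 1357--1378.

\bibitem{HI26}
H. Hirayama and M. Ikeda,
{\it On solitary wave solutions with two-frequency parameters to the three-component system of quadratic nonlinear Schr\"odinger equations},
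arXiv:2608.12983.

\bibitem{LS18}
E. Lenzmann and J. Sok,
{\it A sharp rearrangement principle in Fourier space and symmetry results for PDEs with arbitrary order},
arXiv:1805.06294.

\bibitem{Li25}
Y. Li,
{\it On traveling waves and global existence for a nonlinear Schr\"odinger system with three waves interaction},
J. Math. Phys. {\bf 66} (2025), Paper No. 091511.

\bibitem{Lieb83}
E. H. Lieb,
{\it On the lowest eigenvalue of the Laplacian for the intersection of two domains},
Invent. Math. {\bf 74} (1983), 441--448.

\bibitem{NP21}
N. Noguera and A. Pastor,
{\it A system of Schr\"odinger equations with general quadratic-type nonlinearities},
Commun. Contemp. Math. {\bf 23} (2021), Paper No. 2050023.

\bibitem{OS12}
D. Oliveira e Silva,
{\it Extremizers for Fourier restriction inequalities: convex arcs},
arXiv:1210.0583.

\bibitem{PT09}
D. Pellegrino and E. V. Teixeira,
{\it Norm optimization problem for linear operators in classical Banach spaces},
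arXiv:0902.0454.

\bibitem{Tao01}
T. Tao,
{\it Multilinear weighted convolution of $L^2$ functions, and applications to nonlinear dispersive equations},
Amer. J. Math. {\bf 123} (2001), 839--908.

\bibitem{Wi96}
M. Willem,
{\it Minimax Theorems},
Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
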